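\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An area law up to logarithms for the R\'enyi entropies of non-relativistic conformal fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the R\'enyi entanglement entropies of order $n>1$ of the spin-balanced unitary
Fermi gas obey an area law up to logarithms. For a cubic subsystem of side $L_A$ in a periodic
box of side $L$, the exact ground state satisfies
$S_{n,A}\le \frac{n}{n-1}\,C(1+\kappa)\,x^2\ln^4(k_FL)$.
Here $x=k_FL_A$, $k_F$ is the Fermi momentum, $\kappa$ is a dimensionless bulk compressibility,
and $C$ is independent of the lattice spacing. We also show that $\kappa$ is bounded for all but
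an arbitrarily small fraction of chemical potentials, so that no assumption about the excitation
spectrum or about superfluid order is needed. Surface scaling of these entropies had previously
been inferred from Monte Carlo data at $x\le 10$. Our bound holds for arbitrarily large $x$ and
throughout the BCS side of the crossover. The proof rests on an exchange inequality for the
fermion path integral with pair sources. That inequality bounds the lowest eigenvalue of the
entanglement Hamiltonian by the counting statistics of the particle number in the subsystem,
and it bounds those statistics by the bulk equation of state. The optimal power of the
logarithm is left open.
\end{abstract}

\maketitle

\section{Introduction}

Experiments with ultracold atoms now test many-body theory at a level of detail that few other
systems allow. Feshbach resonances set the interaction strength~\cite{Zwerger}, equations of
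state are known to a few percent~\cite{Ku}, and the interference of two copies of a gas gives
access to its second R\'enyi entropy~\cite{Islam}.

Among these systems the unitary Fermi gas has a special place. Its interaction has zero range
and infinite scattering length, so the density supplies the only scale and there is no small
parameter. Rigorous information is correspondingly scarce. Even the stability of the gas for
arbitrary particle numbers was established only recently, by Goto~\cite{Goto}.

Its entanglement was first studied by Porter and Drut~\cite{PorterDrut}, who computed the
R\'enyi entropies of order $n=2,\dots,5$ by lattice Monte Carlo with up to 400 particles. From
subsystems of size $2\le x\le10$, where $x=k_FL_A$, they inferred a leading behavior
$x^2\ln x$, with a coefficient close to that of the free gas. For free fermions that law is a
theorem~\cite{Wolf,GioevKlich,LSS}, and for Fermi liquids it is supported by
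bosonization~\cite{DSY}. At unitarity it is an extrapolation, and we know of no earlier proof
that the entropy grows more slowly than the volume.

General results on area laws do not fill this gap. The theorems for one~\cite{Hastings} and
two~\cite{OpenAI} dimensions require a spectral gap. The bounds available for gapless
systems~\cite{Masanes,BrandaoCramer,GarrattAbanin} take the low-energy density of states or the
thermal entropy as input. They also concern bounded lattice interactions, and the resonant limit
requires control as the lattice spacing is sent to zero.

In this work we prove an upper bound of order $x^2$, times the fourth power of a logarithm, on
every R\'enyi entropy with $n>1$. It applies to the exact interacting ground state and is
uniform in the lattice spacing. Our main tool comes from the theory of stable
polynomials~\cite{HeilmannLieb,LiebSokal,Branden}, which has lately been brought to bear on the
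Hubbard model. Rayudu \emph{et al.}~\cite{RMZT} proved a Lee-Yang theorem for the attractive
model in a pairing field. Mishra and Senthilkumar~\cite{MishraSenthilkumar} combined a
real-stability inequality for susceptibilities with an imaginary rotation to decouple regions of
the half-filled model, a step close to our Sec.~\ref{sec:distant}. The new element here is an
inequality that allows finite changes of the fermion propagator itself. It can therefore
exchange replicas, and this connects it to entanglement.

The paper is arranged as follows. Section~\ref{sec:defs} defines the model and states the bound.
Section~\ref{sec:method} derives the exchange inequality and explains how the lattice spacing is
eliminated. In Sec.~\ref{sec:res1} we bound the entanglement by the number fluctuations of the
subsystem, and in Sec.~\ref{sec:res2} we bound those fluctuations and complete the proof.
Section~\ref{sec:concl} summarizes the results and their limits. Two density estimates are
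proved in the appendices.

\section{Definitions: Hamiltonian, entanglement spectrum, and compressibility}
\label{sec:defs}

We work on a periodic cubic lattice of spacing $\ell$, side $L$ and volume $V=L^3$, with
$L/\ell$ a power of two. We set $\hbar$ and the mass to one. For a one-body matrix $v$ we write
\begin{equation}
\hat N(v)=\sum_{s=\uparrow,\downarrow}\sum_{{\bf r},{\bf r}'}
v_{{\bf r}{\bf r}'}\,\hat c^\dagger_{{\bf r}s}\hat c^{}_{{\bf r}'s}.
\end{equation}
A function $f({\bf r})$ is regarded as a diagonal matrix and called a potential. Thus
$\hat N=\hat N(1)$, and $\hat N_A=\hat N(1_A)$ counts the particles in a region $A$. The
Hamiltonian is
\begin{equation}
\hat H=\hat N(h)-\frac{g}{\ell^3}\sum_{\bf r}\hat n_{{\bf r}\uparrow}\hat n_{{\bf r}\downarrow},
\end{equation}
where $h$ is the nearest-neighbor kinetic energy, with eigenvalues
$\epsilon_{\bf k}=\ell^{-2}\sum_{i=1}^3(1-\cos k_i\ell)$. The scattering length diverges at
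$g=g_c$, where
\begin{equation}
\frac1{g_c}=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,\frac1{2\epsilon_{\bf k}}.
\end{equation}
We allow any $0<g\le g_c$, which covers the BCS side and the unitary point.

Let $\ket{\Xi}$ be the ground state of $\hat H-\mu\hat N$, with $\mu>0$. By Lieb's
theorem~\cite{Lieb}, each sector with $N_\uparrow=N_\downarrow$ has a unique ground state. The
sector energies also obey
$2E(N_\uparrow,N_\downarrow)\ge E(N_\uparrow,N_\uparrow)+E(N_\downarrow,N_\downarrow)$
(see Proposition~2.2 of Ref.~\cite{Goto}). Hence, apart from finitely many values of $\mu$,
which we exclude, $\ket{\Xi}$ is nondegenerate and is the spin-balanced ground state at some
particle number $N$. Its density $\bar n(\mu)=N/V$ is uniform, and $k_F=(3\pi^2\bar n)^{1/3}$.

The reduced density matrix of a region $A$ is $\hat\rho_A=\Tr_{\bar A}\ket{\Xi}\bra{\Xi}$. We
denote its largest eigenvalue by $e^{-\lambda_1}$, so that $\lambda_1$ is the bottom of the
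entanglement spectrum. Since $\Tr\,\hat\rho_A^n\ge e^{-n\lambda_1}$, the R\'enyi entropies obey
\begin{equation}
\label{eq:renyi}
S_{n,A}=\frac{1}{1-n}\ln\Tr\,\hat\rho_A^n\le\frac{n}{n-1}\,\lambda_1,\qquad n>1 .
\end{equation}

The only thermodynamic quantity that we need is the bulk compressibility, taken over
chemical-potential differences large enough to average over the steps of a finite system:
\begin{equation}
\label{eq:kappa}
\kappa=\frac1{\sqrt\mu}\;\sup_{\sqrt\mu/L\le|u|\le\mu}\frac{|\bar n(\mu+u)-\bar n(\mu)|}{|u|}.
\end{equation}

{\bf Theorem.} \emph{There are absolute constants $c,C>0$ with the following property. Let
$0<g\le g_c$, $\mu\ell^2\le c$ and $\mu L^2\ge C$. Let $A$ be a cube of side $L_A\le L/2$, with
$x=k_FL_A\ge C\ln^2(k_FL)$. Then}
\begin{equation}
\label{eq:main}
\lambda_1\le C(1+\kappa)\,x^2\ln^4(k_FL),\qquad
S_{n,A}\le\frac{n}{n-1}\,C(1+\kappa)\,x^2\ln^4(k_FL)\quad(n>1).
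\end{equation}
\emph{Moreover, in any interval $[\mu_0,2\mu_0]$ of such chemical potentials and for any $t>0$,
the fraction of values of $\mu$ with $\kappa>t$ is at most $C/t$.}

The conditions express the ordering of scales $k_F\ell\ll1\ll k_FL_A$, because $k_F/\sqrt\mu$
lies between two absolute constants (Appendix~\ref{app:global}). The box may be much larger than
the subsystem. If $k_FL$ is at most a fixed power of $x$, Eq.~(\ref{eq:main}) gives
$S_{n,A}=O(x^2\ln^4x)$.

From now on we choose units in which $\mu=1$. Then $\ell$ is small and $L$ is large, and we set
\begin{equation}
\cL=\ln L .
\end{equation}
The letters $c$ and $C$ denote absolute constants that may change from line to line. A length
is \emph{dyadic} if it has the form $L/2^j\ge\ell$. For dyadic $R$, an \emph{$R$-cube} is a cell
of the grid of spacing $R$, and an \emph{$R$-step function} is a function that is constant on
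each $R$-cube. The projector $\mathsf E_R$ replaces a function by its average on each $R$-cube.
We write $\int f=\ell^3\sum_{\bf r}f({\bf r})$ and $|\Omega|=\int1_\Omega$.

\section{Method}
\label{sec:method}

This section supplies the two tools used throughout. The first is an exact inequality, valid for
on-site attraction on any finite lattice. The second is a truncation that keeps the lattice
spacing out of all subsequent estimates.

\subsection{An exchange inequality for the path integral}

\subsubsection{Transfer matrices with pair sources}

For real matrices $U,J,K$ on a finite set of sites, and $\gamma\ge0$, define the normal-ordered
transfer matrix
\begin{equation}
\label{eq:T}
\hat{\mathcal T}=\;:\exp\Big[\hat N(U-1)
+\sum_{ij}\big(J_{ij}\hat c^\dagger_{i\uparrow}\hat c^\dagger_{j\downarrow}
+K_{ij}\hat c_{i\downarrow}\hat c_{j\uparrow}\big)
+\gamma\sum_i\hat c^\dagger_{i\uparrow}\hat c^\dagger_{i\downarrow}
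\hat c_{i\downarrow}\hat c_{i\uparrow}\Big]:\,.
\end{equation}
The source $J$ creates pairs and the source $K$ removes them. We consider
$\mathcal Z(U;J,K)=\Tr[\hat{\mathcal T}_{N_\tau}\cdots\hat{\mathcal T}_1]$, where every time
step has its own $U_t,J_t,K_t,\gamma_t$. The symbols $U,J,K$ now stand for the corresponding
block-diagonal matrices on spacetime.

We insert coherent states~\cite{NegeleOrland}, and let $\bar\psi_t,\psi_t$ be the Grassmann
fields that replace the operators of step $t$. The quadratic part of the exponent is
\begin{equation}
(\bar\psi_\uparrow,\psi_\downarrow)
\begin{pmatrix}J&D\\-D^T&K\end{pmatrix}
\begin{pmatrix}\bar\psi_\downarrow\\ \psi_\uparrow\end{pmatrix},
\qquad D_{tt'}=U_t\,\delta_{tt'}-\delta_{t+1,t'},
\end{equation}
with antiperiodic boundary conditions in time. The interaction at a spacetime point $\alpha$ is
generated by differentiating with respect to $J_{\alpha\alpha}$ and $K_{\alpha\alpha}$. Therefore
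\begin{equation}
\label{eq:Z}
\mathcal Z=\prod_\alpha\Big(1+\gamma_\alpha
\frac{\partial^2}{\partial J_{\alpha\alpha}\,\partial K_{\alpha\alpha}}\Big)
\det\begin{pmatrix}J&D\\-D^T&K\end{pmatrix}.
\end{equation}
The overall sign is fixed by the free case without sources, where both sides equal $(\det D)^2$.

Two properties follow at once. First, $\mathcal Z>0$ when $J$ and $K$ are positive definite.
Indeed, each term of Eq.~(\ref{eq:Z}) is a nonnegative multiple of
$\det J'\det(K'+D'^TJ'^{-1}D')>0$, where the primes denote principal submatrices. Second, if
either source vanishes then the other has no effect, by conservation of particle number. We
write $\mathcal Z(U)$ in that case.

\subsubsection{Absence of zeros}

Up to a constant sign, $\mathcal Z$ is the value of the polynomial
\begin{equation}
F(\mathsf M)=\prod_\alpha(1-\gamma_\alpha\partial_\alpha\partial_{\bar\alpha})\det\mathsf M
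\qquad\text{at}\qquad
\mathsf M=\begin{pmatrix}J&D\\D^T&-K\end{pmatrix}.
\end{equation}
Here $\partial_\alpha$ and $\partial_{\bar\alpha}$ differentiate with respect to the diagonal
entries labeled $\alpha$ in the upper and lower blocks. Call a polynomial in the entries of
$\mathsf M$ \emph{stable} if it has no zero with
${\rm Im}\,\mathsf M\equiv(\mathsf M-\mathsf M^\dagger)/2i>0$. The determinant is stable and is
affine in each diagonal entry. Each factor $1-\gamma\partial_\alpha\partial_{\bar\alpha}$
preserves both properties. This is a case of the Lieb-Sokal lemma~\cite{LiebSokal}, and we
include a short proof.

Fix $\mathsf M$ with ${\rm Im}\,\mathsf M>0$, and shift the two diagonal entries by $y$ and $z$.
A stable polynomial of the stated kind becomes $F_0+F_1y+F_2z+F_{12}yz$. For some $\eta>0$ this
has no zero with ${\rm Im}\,y>-\eta$ and ${\rm Im}\,z>-\eta$. We must show that
$F_0\ne\gamma F_{12}$. If equality held, then $\gamma F_{12}\neq0$ and the polynomial would be
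\begin{equation}
F_{12}(yz+\gamma)+F_1y+F_2z .
\end{equation}
If $F_1F_2\ne0$, it vanishes at $z=-\gamma/y$ with $y^2=\gamma F_2/F_1$. One of the two roots
has ${\rm Im}\,y\ge0$, and then ${\rm Im}\,z\ge0$. If $F_1=0$, it vanishes at
$z=-\gamma F_{12}/(F_{12}y+F_2)$, which is arbitrarily small for large real $y$. The case
$F_2=0$ is symmetric. Each case gives a contradiction, so $F$ is stable.

Stability implies the Rayleigh inequality~\cite{Branden}. For real symmetric $\mathsf M$ and
real symmetric $\mathsf P_1,\mathsf P_2\ge0$,
\begin{equation}
\label{eq:rayleigh}
\partial_s\partial_t\ln|F(\mathsf M+s\mathsf P_1+t\mathsf P_2)|\le0
\end{equation}
at all real $s,t$ where $F\neq0$. By continuity it suffices to check this for
$\mathsf P_1,\mathsf P_2>0$. When ${\rm Im}\,t>0$, all zeros in $s$ lie in the lower half-plane,
so ${\rm Im}\,\partial_s\ln F\le0$ for real $s$. For real $t$ the same quantity vanishes. Letting
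${\rm Im}\,t\to0^+$ gives Eq.~(\ref{eq:rayleigh}).

\subsubsection{Exchanging two perturbations}

Let $\Delta_1$ and $\Delta_2$ be two changes of $U$. Choose symmetric sources $J_i,K_i$ such that
\begin{equation}
\label{eq:psd}
\mathsf P_i=\begin{pmatrix}J_i&\Delta_i\\ \Delta_i^T&K_i\end{pmatrix}\ge0,\qquad i=1,2 .
\end{equation}
Take $\mathsf M$ with $J=\eta$ and $K=\eta+K_1+K_2$, where $\eta>0$. For $0\le s,t\le1$, the
matrix $\mathsf M+s\mathsf P_1+t\mathsf P_2$ has the positive definite sources
\begin{equation}
J=\eta+sJ_1+tJ_2,\qquad K=\eta+(1-s)K_1+(1-t)K_2 .
\end{equation}
Thus $F$ does not vanish on the unit square, and we may integrate Eq.~(\ref{eq:rayleigh}) over
it. As $\eta\to0$, we have $J=0$ at the corner $(0,0)$ and $K=0$ at the corner $(1,1)$. The
result is the \emph{exchange inequality}
\begin{equation}
\label{eq:exchange}
\mathcal Z(U)\,\mathcal Z(U+\Delta_1+\Delta_2)\le
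\mathcal Z(U+\Delta_1;J_1,K_2)\;\mathcal Z(U+\Delta_2;J_2,K_1).
\end{equation}
Each factor on the right contains only one of the perturbations. The price is that pairs may be
removed where one perturbation acts and created where the other acts. Both applications below
consist of estimating the cost of this transfer of particles.

\subsection{Removing the dependence on the lattice spacing}

For a real symmetric one-body matrix $v$, let $-\Lambda[v]$ be the lowest eigenvalue of
$\hat H-\hat N-\hat N(v)$. Let $\av{\cdots}_v$ denote the expectation value in any
corresponding ground state. The functional $\Lambda$ is convex and translation invariant, and
the variational principle gives
\begin{equation}
\label{eq:var}
\av{\hat N(v'-v)}_v\le\Lambda[v']-\Lambda[v]\le\av{\hat N(v'-v)}_{v'} .
\end{equation}
All matrices $v$ that occur below have norm bounded by an absolute constant. For these,
Appendix~\ref{app:global} shows that
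\begin{equation}
\label{eq:apriori}
\av{\hat N(1+h^{1/4})}_v\le CV .
\end{equation}
A fractional power is used because the kinetic energy itself diverges as $\ell\to0$ at unitarity.

Let $b$ be the largest dyadic length not exceeding $\max(\ell,L^{-12})$, and set
$P=\mathsf E_b$. The rank of $P$ is
\begin{equation}
m=(L/b)^3\le8L^{39}.
\end{equation}
If $b=\ell$, then $P=1$. Otherwise we drop the bonds between different $b$-cubes. The kinetic
energy in each cube has the gap $\ell^{-2}[1-\cos(\pi\ell/b)]\ge b^{-2}$, so $1-P\le b^2h$. The
fourth root is operator monotone and $1-P$ is a projector, hence $1-P\le b^{1/2}h^{1/4}$. In
either case Eq.~(\ref{eq:apriori}) gives
\begin{equation}
\label{eq:high}
\av{\hat N(1-P)}_v\le CL^{-3}.
\end{equation}
For a potential with $|f|\le C$ we have $\pm(f-PfP)\le C[L^{-3}+L^3(1-P)]$. Together with
Eqs.~(\ref{eq:var}), (\ref{eq:apriori}) and (\ref{eq:high}), this yields
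\begin{equation}
\label{eq:trunc}
\big|\Lambda[v+f]-\Lambda[v+PfP]\big|\le C .
\end{equation}
Only $m$ modes therefore matter, and $\ln m\le C\cL$ however small $\ell$ is.

\section{Results: Entanglement and number fluctuations}
\label{sec:res1}

Our first result holds for an arbitrary region $A$. Define
\begin{equation}
\Theta=\bra{\Xi}e^{\delta\hat N_A}\ket{\Xi}\,\bra{\Xi}e^{-\delta\hat N_A}\ket{\Xi},
\qquad\delta=4\ln(4m).
\end{equation}
We show that
\begin{equation}
\label{eq:fluct}
\lambda_1\le\tfrac12\ln\Theta+\ln12 .
\end{equation}
For free fermions, the counting statistics of $\hat N_A$ determine the entanglement entropy
exactly~\cite{KlichLevitov}. Interacting systems obey no such bound in general, since spins can
be entangled while every charge is frozen. Equation~(\ref{eq:fluct}) shows that on-site
attraction rules this out.

\subsection{Two replicas}

Let $P_A$ project onto the functions that vanish outside $A$ and are constant on the
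intersection of $A$ with each $b$-cube. Define $P_{\bar A}$ likewise. Each has rank at most $m$,
and $P'=P_A+P_{\bar A}\ge P$. Let $\ket{\Xi'}$ be the component of $\ket{\Xi}$ with no particles
outside the range of $P'$. Equation~(\ref{eq:high}) gives $\av{\Xi'|\Xi'}\ge1/2$.

As in the swap method for R\'enyi entropies~\cite{HGKM}, we take two copies of the lattice. All
time steps but one are Trotter steps for $\hat H-\hat N$ in each copy, with $U=1-\tau(h-1)$,
$\gamma=\tau g/\ell^3$ and no sources. In the remaining step we choose $\gamma=0$ and
\begin{equation}
U=P'\otimes1,\qquad\Delta_1=P_A\otimes(\sigma_x-1),\qquad
\Delta_2=P_{\bar A}\otimes(\sigma_x-1),\qquad J_i=K_i=-\Delta_i ,
\end{equation}
where $\sigma_x$ exchanges the copies. Since $\Delta_i\le0$, Eq.~(\ref{eq:psd}) holds.

Now let $\tau\to0$, and then let the extent of imaginary time go to infinity. Up to a common
normalization, each $\mathcal Z$ becomes the expectation value of the special step in
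$\ket{\Xi}\otimes\ket{\Xi}$. The matrix $U+\Delta_1+\Delta_2$ exchanges the copies entirely.
Because $N$ is even, this leaves $\ket{\Xi'}\otimes\ket{\Xi'}$ unchanged. Equation~(\ref{eq:exchange})
thus becomes
\begin{equation}
\label{eq:YY}
\av{\Xi'|\Xi'}^4\le Y_AY_{\bar A},\qquad
Y_A=\bra{\Xi',\Xi'}\,e^{\hat\Pi_A^\dagger}\,\hat{\mathcal S}_A\,e^{\hat\Pi_{\bar A}}\ket{\Xi',\Xi'},
\end{equation}
with $Y_{\bar A}$ obtained by interchanging $A$ and $\bar A$. Here $\hat{\mathcal S}_A$ swaps
the two copies of $A$, and
\begin{equation}
\hat\Pi_A=\sum_j(\hat c_{j1\downarrow}-\hat c_{j2\downarrow})(\hat c_{j1\uparrow}-\hat c_{j2\uparrow}).
\end{equation}
The index $j$ runs over a real orthonormal basis of the range of $P_A$, and $1,2$ label the
copies.

\subsection{The cost of transferring pairs}

Expand both exponentials in $Y_A$. Only equal powers $k$ contribute. They produce at most
$(4m)^{2k}$ monomials, each with a coefficient of modulus $1/(k!)^2$.

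Regard $\ket{\Xi'}$ as a matrix from the Fock space of $\bar A$ to that of $A$. Let $\Xi_\nu$ be
its block with $N_A=\nu$, and let $p_\nu$ be the probability that $N_A=\nu$ in $\ket{\Xi}$. The
state $\ket{\Xi'}$ is obtained from $\ket{\Xi}$ by a projector on $A$ and a projector on
$\bar A$. Consequently
\begin{equation}
\label{eq:schatten}
\Tr\big(\Xi_\nu^{}\Xi_\nu^\dagger\big)^2\le e^{-\lambda_1}p_\nu .
\end{equation}

Fix one monomial. Let $\nu_1,\nu_2$ be the values of $N_A$ in the two kets, and $\nu_3,\nu_4$
those in the two bras. Each copy has total particle number $N$, so $\nu_2,\nu_3,\nu_4$ differ
from $\nu_1$ by amounts that the monomial determines. Since $k$ pairs are created in $A$,
\begin{equation}
\label{eq:charge}
\nu_3+\nu_4-\nu_1-\nu_2=2k .
\end{equation}
All fermionic signs are constant at fixed $\nu_1$. The corresponding matrix element is therefore
\begin{equation}
\pm\Tr\big[\Xi_{\nu_3}^\dagger O_1\,\Xi^{}_{\nu_2}O_2\,\Xi_{\nu_4}^\dagger O_3\,\Xi^{}_{\nu_1}O_4\big],
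\end{equation}
where each $O_i$ is a product of fermion operators on $A$ or on $\bar A$, with norm at most one.
By H\"older's inequality for traces and Eq.~(\ref{eq:schatten}), its modulus is at most
$e^{-\lambda_1}(p_{\nu_1}p_{\nu_2}p_{\nu_3}p_{\nu_4})^{1/4}$. Using Eq.~(\ref{eq:charge}), we
write this as
\begin{equation}
e^{-\lambda_1}e^{-k\delta/2}
\big(p_{\nu_1}e^{-\delta\nu_1}\;p_{\nu_2}e^{-\delta\nu_2}\;
p_{\nu_3}e^{\delta\nu_3}\;p_{\nu_4}e^{\delta\nu_4}\big)^{1/4}.
\end{equation}
H\"older's inequality for the sum over $\nu_1$ bounds the whole monomial by
$e^{-\lambda_1}e^{-k\delta/2}\Theta^{1/2}$. We chose $\delta$ so that
$e^{-k\delta/2}=(4m)^{-2k}$. Hence
\begin{equation}
Y_A\le e^{-\lambda_1}\Theta^{1/2}\sum_k\frac1{(k!)^2}\le3e^{-\lambda_1}\Theta^{1/2}.
\end{equation}
The same bound holds for $Y_{\bar A}$, because $N_{\bar A}=N-N_A$ leaves $\Theta$ unchanged.
Equation~(\ref{eq:YY}) now reads $1/16\le9e^{-2\lambda_1}\Theta$, which is Eq.~(\ref{eq:fluct}).

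\section{Results: Large subsystems}
\label{sec:res2}

It remains to bound $\Theta$. Number fluctuations in a subsystem are governed by the response to
\emph{nonuniform} potentials, whereas $\kappa$ describes only a uniform one. We relate the two
by a second use of the exchange inequality.

\subsection{Distant potentials}
\label{sec:distant}

Let $f_0,f_1,f_2$ be potentials bounded by a constant $a$. Suppose that the supports of $f_1$ and
$f_2$ are at least a distance $R\ge\cL$ apart, and define
\begin{equation}
I=\Lambda[f_0+f_1+f_2]+\Lambda[f_0]-\Lambda[f_0+f_1]-\Lambda[f_0+f_2].
\end{equation}
Let $\Sigma$ be the set of sites within distance $R$ of the support of $f_1$. We claim that
\begin{equation}
\label{eq:locality}
|I|\le2\max_f\av{\hat N(\omega)}_{f+\omega}+C,\qquad\omega=C(\cL/R)^2\,1_\Sigma ,
\end{equation}
where $f$ runs over the four potentials in $I$.

Let $P_i$ be the part of $P$ that acts on the $b$-cubes meeting the support of $f_i$, and put
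$v_i=Pf_iP$. Then $\pm v_i\le aP_i$. We apply Eq.~(\ref{eq:exchange}) to a single copy of the
lattice, using in every time step
\begin{equation}
U=1-\tau(h-1-f_0),\qquad\gamma=\tau g/\ell^3,\qquad\Delta_i=\tau v_i,\qquad J_i=K_i=\tau aP_i .
\end{equation}
As $\tau\to0$ at fixed $\beta=N_\tau\tau$, the first factor on the right becomes
$\Tr\,e^{-\beta\hat H_1}$, with
\begin{equation}
\hat H_1=\hat H-\hat N-\hat N(f_0+v_1)-a\big(\hat\Pi_1^\dagger+\hat\Pi_2\big),\qquad
\hat\Pi_i=\sum_{{\bf r},{\bf r}'}(P_i)_{{\bf r}{\bf r}'}\hat c_{{\bf r}\downarrow}\hat c_{{\bf r}'\uparrow}.
\end{equation}
Note that $\|\hat\Pi_i\|\le m$.

We suppress the sources by an imaginary gauge transformation, a device due to McBryan and
Spencer and adapted to the Hubbard model by Koma and Tasaki~\cite{McBryanSpencer,KomaTasaki}.
Let $\varphi=-20\cL$ within distance $R/4$ of the support of $f_1$, let $\varphi=20\cL$ beyond
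distance $3R/4$, and interpolate linearly in the distance. Conjugation by $e^{\hat N(\varphi)}$
leaves the trace, the interaction, $f_0$ and $v_1$ unchanged. It multiplies both
$\hat\Pi_1^\dagger$ and $\hat\Pi_2$ by $L^{-40}$, after which their norms are less than one. In
the Hermitian part of the transformed kinetic energy, each hopping amplitude is multiplied by
$\cosh(\varphi_{\bf r}-\varphi_{{\bf r}'})$. Since
$|\varphi_{\bf r}-\varphi_{{\bf r}'}|\le80\cL\ell/R$ on each bond, that Hermitian part is at least
$h-\omega$.

The decay rate of $\|e^{-\beta\hat O}\|$ is at least the lowest eigenvalue of the Hermitian part
of $\hat O$. It follows that
\begin{equation}
\limsup_{\beta\to\infty}\beta^{-1}\ln\Tr\,e^{-\beta\hat H_1}\le\Lambda[f_0+v_1+\omega]+C .
\end{equation}
The second factor is treated in the same way, with $-\varphi$. Using Eq.~(\ref{eq:trunc}) to
restore $f_i$ in place of $v_i$, we find
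\begin{equation}
\Lambda[f_0]+\Lambda[f_0+f_1+f_2]\le\Lambda[f_0+f_1+\omega]+\Lambda[f_0+f_2+\omega]+C .
\end{equation}
By Eq.~(\ref{eq:var}), this is the upper bound on $I$ in Eq.~(\ref{eq:locality}). The lower
bound follows on replacing $(f_0,f_1)$ by $(f_0+f_1,-f_1)$.

We use Eq.~(\ref{eq:locality}) in two forms. With Eq.~(\ref{eq:apriori}) it gives
\begin{equation}
\label{eq:locglobal}
|I|\le C(\cL/R)^2V .
\end{equation}
Appendix~\ref{app:local} derives from Eq.~(\ref{eq:locality}) the local density bound
\begin{equation}
\label{eq:localdensity}
\av{\hat N_Q}_f\le C|Q|
\end{equation}
for every bounded potential $f$ and every cube $Q$ of side at least $\cL^2$. Hence, if $f_1$ is
supported in a single $R$-cube with $R\ge\cL^2$,
\begin{equation}
\label{eq:loccube}
|I|\le CR\cL^2 .
\end{equation}

\subsection{Local response from the bulk compressibility}

The energy gained in a potential beyond first order is
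\begin{equation}
G[f]=\Lambda[f]-\Lambda[0]-\bar n\int f .
\end{equation}
This functional is convex, nonnegative and translation invariant, with $G[0]=0$. It has the same
second differences $I$ as $\Lambda$. For a constant potential, Eqs.~(\ref{eq:kappa}) and
(\ref{eq:var}) give
\begin{equation}
\label{eq:uniform}
G[u]\le\kappa u^2V,\qquad1/L\le|u|\le1 .
\end{equation}
Fix a dyadic length $R$ with $\cL^2\le R\le L/2$. We extend Eq.~(\ref{eq:uniform}) to potentials
that vary on the scale $R$, first for periodic patterns and then in general.

\subsubsection{Periodic patterns}

Let $\phi$ be an indicator function that does not depend on the first coordinate. Suppose that,
for some $B\ge1$,
\begin{equation}
\label{eq:hyp}
G[u\phi]\le Bu^2V\qquad\text{whenever }\cL^2/R\le|u|\le1 .
\end{equation}
Let $\chi_{w,p}$ be the indicator of slabs of width $w$ and period $p$ normal to the first axis.
We show that Eq.~(\ref{eq:hyp}) also holds for $\phi\chi_{R,2R}$, with $B$ replaced by $CB$.

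Write $e(w,p)=G[u\phi\chi_{w,p}]/V$ and $e_\infty=G[u\phi]/V$. For dyadic $w$ with
$\cL\le w\le L/4$, Eq.~(\ref{eq:locglobal}) and translation invariance give three relations,
each with an error of at most $C(\cL/w)^2$:
\begin{align}
e(w,2w)&\simeq2e(w,4w),\\
e(w,2w)+e_\infty&\simeq2e(3w,4w),\\
e(3w,4w)+e(w,4w)&\simeq2e(2w,4w).
\end{align}
In the first, $f_0=0$, and $f_1,f_2$ are the even and the odd slabs. In the second, $f_0=u\phi$,
and $f_1,f_2$ remove the even and the odd gaps. In the third, $f_0=u\phi\chi_{w,4w}$, and
$f_1,f_2$ widen each slab by $w$ to the left and to the right. Combining them gives
\begin{equation}
e(2w,4w)\le\tfrac12e(w,2w)+\tfrac14e_\infty+C(\cL/w)^2 .
\end{equation}
In terms of $s_u(w)=e(w,2w)/u^2$, and provided that $|u|w\ge\cL/2$, this implies
\begin{equation}
\label{eq:rec1}
s_u(2w)\le\tfrac12s_u(w)+CB .
\end{equation}
Convexity gives $G[f]\le G[2f]/2$, that is, $s_u(w)\le2s_{2u}(w)$. Therefore also
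\begin{equation}
\label{eq:rec2}
s_u(2w)\le s_{2u}(w)+CB .
\end{equation}

Let $w_1$ be the smallest dyadic length with $|u|w_1\ge\cL$. Starting from $s_u(w_1)$, we apply
Eq.~(\ref{eq:rec2}) repeatedly. Each step doubles the amplitude and halves the width, so their
product is unchanged. After at most $C\cL$ steps the amplitude lies in $(1/2,1]$, where
$s\le C$ by Eqs.~(\ref{eq:var}) and (\ref{eq:apriori}). Thus $s_u(w_1)\le CB\cL$. We now iterate
Eq.~(\ref{eq:rec1}) from $w_1$ up to $R$. Since $w_1<2\cL/|u|\le2R/\cL$,
\begin{equation}
s_u(R)\le\frac{w_1}{R}\,CB\cL+CB\le CB ,
\end{equation}
as claimed.

We start from $\phi=1$ and $B=1+\kappa$, and apply this result along each of the three axes. The
outcome is that Eq.~(\ref{eq:hyp}) holds, with $B=C(1+\kappa)$, for the indicator of a periodic
array of $R$-cubes with period $2R$.

\subsubsection{General step potentials}

Consider a potential supported on $M$ cubes of such an array, and add the cubes one at a time.
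By Eq.~(\ref{eq:loccube}), $G$ differs from the sum of its single-cube values by at most
$CMR\cL^2$. Applied to the full array with $|u|=\cL^2/R$, this shows that one $R$-cube $Q$ has
\begin{equation}
G[u1_Q]\le C(1+\kappa)R\cL^4 .
\end{equation}
By convexity the same bound holds for all smaller $|u|$.

Now let $f$ be any $R$-step function with $|f|\le1$ and support $\Omega$. Its cubes fall into
eight arrays. We use approximate additivity within each array and convexity between the arrays,
and obtain
\begin{equation}
\label{eq:response}
G\Big[\pm\frac{\cL^2}{8R}\,f\Big]\le C(1+\kappa)\,\frac{\cL^4}{R^2}\,|\Omega| .
\end{equation}

\subsection{Counting statistics}

Let $\mathsf A_Rf$ be the average of the translates of $f$ by all lattice vectors in $[0,R)^3$.
Take $f$ as in Eq.~(\ref{eq:response}) and put $\tilde f=\mathsf A_Rf$. By convexity and
translation invariance, $\tilde f$ also satisfies Eq.~(\ref{eq:response}). It changes by at most
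$2\ell/R$ across a bond. All bonds across which it changes lie in a union $\Sigma$ of $R$-cubes
with $|\Sigma|\le C|\Omega|$.

Consider the normalized state $\ket{t}\propto e^{t\hat N(\tilde f)/2}\ket{\Xi}$, with
$|t|\le C_1\cL^2$ for a fixed constant $C_1$. Let $\mathcal E_t$ be its excitation energy with
respect to $\hat H-\hat N$. The following argument is a finite-$t$ version of the familiar
sum-rule bound on the static structure factor.

The state $\ket{t}$ is an eigenvector of
$e^{t\hat N(\tilde f)/2}(\hat H-\hat N)e^{-t\hat N(\tilde f)/2}$, with the ground-state
eigenvalue. The Hermitian part of this operator differs from $\hat H-\hat N$ only by the factors
$\cosh[t(\tilde f_{\bf r}-\tilde f_{{\bf r}'})/2]$ in the hopping amplitudes. For $R\ge|t|$, it
follows that
\begin{equation}
\label{eq:Et}
\mathcal E_t\le C(t/R)^2\bra{t}\hat N_\Sigma\ket{t}.
\end{equation}
For any potential $f'$, the variational principle gives
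\begin{equation}
\label{eq:vart}
\bra{t}\hat N(f')\ket{t}\le\Lambda[f']-\Lambda[0]+\mathcal E_t .
\end{equation}
With $f'=1_\Sigma$, Eqs.~(\ref{eq:var}) and (\ref{eq:localdensity}) turn this into
$\bra{t}\hat N_\Sigma\ket{t}\le C|\Omega|+\mathcal E_t$. Let $R_0$ be a dyadic length of order
$\cL^2$, with $R_0\ge\cL^2$, chosen so that the prefactor in Eq.~(\ref{eq:Et}) is at most $1/2$
for $R\ge R_0$. For such $R$,
\begin{equation}
\mathcal E_t\le C\cL^4|\Omega|/R^2 .
\end{equation}
Next we take $f'=\pm\cL^2\tilde f/(8R)$ in Eq.~(\ref{eq:vart}). Equation~(\ref{eq:response})
yields
\begin{equation}
\Big|\bra{t}\hat N(\tilde f)\ket{t}-\bar n\int\tilde f\Big|\le C(1+\kappa)\,\cL^2|\Omega|/R .
\end{equation}
The quantity inside the modulus is the $t$ derivative of the centered generating function
\begin{equation}
W_t[\tilde f]=\ln\bra{\Xi}e^{t[\hat N(\tilde f)-\bar n\int\tilde f]}\ket{\Xi}.
\end{equation}
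Integrating from $t=0$, we conclude that
\begin{equation}
\label{eq:W}
W_t[\tilde f]\le C(1+\kappa)\,\cL^4|\Omega|/R,\qquad|t|\le C_1\cL^2,\quad R_0\le R\le L/2 .
\end{equation}

\subsection{R\'enyi entanglement entropies}

We now decompose the subsystem according to the distance from its boundary. Let $R_*$ be the
largest dyadic length not exceeding $L_A$. The hypothesis on $x$ ensures that $R_*\ge R_0$. With
$\theta_R=\mathsf A_R\mathsf E_R1_A$, we have
\begin{equation}
\label{eq:decomp}
1_A=(1_A-\theta_{R_0})+\sum_{R_0\le R<R_*}(\theta_R-\theta_{2R})+\theta_{R_*},
\end{equation}
where the sum runs over dyadic $R$. There are $M\le C\cL$ terms in all.

The operator $\mathsf A_{2R}$ equals $\mathsf A_R$ composed with the average over the eight
translations in $\{0,R\}^3$. Hence $\theta_R-\theta_{2R}=\mathsf A_Rf_R$, where $f_R$ is an
$R$-step function with $|f_R|\le1$. This function vanishes farther than $CR$ from the surface of
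$A$, so its support has volume at most $CL_A^2R$. The last term $\theta_{R_*}$ has the same form,
with $R=R_*$. For each of these terms, Eq.~(\ref{eq:W}) gives
\begin{equation}
\label{eq:Wterm}
W_t\le C(1+\kappa)\,\cL^4L_A^2 .
\end{equation}

The first term of Eq.~(\ref{eq:decomp}) is not smooth. However,
$|1_A-\theta_{R_0}|\le\mathsf A_{R_0}1_{\Omega_0}$, where $\Omega_0$ consists of the $R_0$-cubes
within $CR_0$ of the surface. All density operators commute and are nonnegative, so
\begin{equation}
W_t[1_A-\theta_{R_0}]\le W_{|t|}[\mathsf A_{R_0}1_{\Omega_0}]+2|t|\,\bar n\,|\Omega_0| .
\end{equation}
Since $|\Omega_0|\le CL_A^2R_0\le CL_A^2\cL^2$, this term obeys Eq.~(\ref{eq:Wterm}) as well.

By H\"older's inequality, $W_{\pm\delta}[1_A]$ is at most the average of $W_{\pm M\delta}$ over
the $M$ terms. Both $M$ and $\delta$ are $O(\cL)$, so we may fix $C_1$ in advance such that
$M\delta\le C_1\cL^2$. Therefore
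\begin{equation}
\label{eq:Theta}
\ln\Theta=W_\delta[1_A]+W_{-\delta}[1_A]\le C(1+\kappa)\,L_A^2\cL^4 .
\end{equation}
We insert this in Eqs.~(\ref{eq:fluct}) and (\ref{eq:renyi}) and restore units, using
$c\sqrt\mu\le k_F\le C\sqrt\mu$. The result is Eq.~(\ref{eq:main}).

It remains to show that $\kappa$ is usually of order one. The density is a nondecreasing function
of $\mu$. By Eq.~(\ref{eq:apriori}), the positive measure $d\bar n(\mu)$ has mass at most
$C\mu_0^{3/2}$ on $[0,4\mu_0]$. For $\mu\in[\mu_0,2\mu_0]$, the quantity $\sqrt\mu\,\kappa$ is at
most twice the centered Hardy-Littlewood maximal function of this measure. The maximal
inequality~\cite{Stein} states that the maximal function exceeds $y$ on a set of length at most
$C/y$ times the total mass. Hence $\kappa>t$ on a set of length at most $C\mu_0/t$, and the proof
of the theorem is complete.

The argument has two immediate extensions. First, the shape of $A$ entered only through its
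diameter and the volume of neighborhoods of its surface, so the bound holds equally for a ball.
Second, the restrictions on $g$ and $\mu$ served only to control densities uniformly in $\ell$.
On a fixed lattice the Pauli principle does this directly, and one may take $\ell=1$ and $P=1$.
The same proof then gives $\lambda_1\le C(1+\kappa)L_A^2\ln^4L$ for the attractive Hubbard model
at any coupling and filling. In that case $\kappa$ is the supremum of
$|\bar n(\mu+u)-\bar n(\mu)|/|u|$ over $1/L\le|u|\le1$.

\section{Summary and conclusions}
\label{sec:concl}

We have shown that the R\'enyi entropies of order $n>1$ of the unitary Fermi gas grow at most as
the area of the subsystem, up to the fourth power of a logarithm. The bound covers the orders
$n=2,\dots,5$ and the lowest entanglement eigenvalue studied in Ref.~\cite{PorterDrut}. It
replaces an extrapolation from $x\le10$ by an inequality that holds for arbitrarily large
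subsystems, with a constant that survives the continuum limit.

The proof contains two further results. Equation~(\ref{eq:fluct}) bounds the entanglement of a
strongly interacting gas by the distribution of the particle number in a region, which involves
only one copy of the system. Equation~(\ref{eq:Theta}) shows that this distribution has
fluctuations of surface order, up to logarithms, whenever the bulk compressibility is bounded.

Several questions remain open. Our result is an upper bound, and it exceeds the free-gas law by
three powers of the logarithm. It neither confirms nor refutes the coefficient of $x^2\ln x$
proposed in Ref.~\cite{PorterDrut}, and it leaves room for the strict area law that a pairing gap
would suggest. It does not cover the von Neumann entropy. The logarithm contains the size of the
box, so we cannot send $L\to\infty$ at fixed $x$. Finally, scale invariance gives
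$\bar n\propto\mu^{3/2}$ in the bulk at unitarity, so we expect $\kappa$ to be bounded at every
$\mu$. For the finite box we have proved this only outside an arbitrarily small fraction of
chemical potentials.

\appendix

\section{Bounds on the mean density}
\label{app:global}

We prove that for every fixed $a\ge1$, once $\ell$ is small enough and $L$ is large enough,
\begin{equation}
\label{eq:stab}
\hat H\ge a\hat N(1+h^{1/4})-C_aV .
\end{equation}
The argument is that of Goto (Proposition~2.1 of Ref.~\cite{Goto}), with a different trial matrix.

Put $\xi=h-a(1+h^{1/4})$, and let $\hat T$ be its second quantization for one spin species.
Following Lieb~\cite{Lieb}, we represent a state by a matrix $\mathsf W$ on the spinless Fock
space. The operator $a\hat N(1+h^{1/4})-\hat H$ then acts as
\begin{equation}
\Phi(\mathsf W)=-\hat T\mathsf W-\mathsf W\hat T
+g\ell^{-3}\sum_{\bf r}\hat n_{\bf r}\mathsf W\hat n_{\bf r}.
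\end{equation}
Its largest eigenvalue has an eigenvector $\mathsf W\ge0$. This is because the eigenvector may be
taken Hermitian, and replacing it by $|\mathsf W|$ cannot decrease
$\Tr[\mathsf W\Phi(\mathsf W)]$. Since $\Tr[\mathsf Y\Phi(\mathsf W)]=\Tr[\mathsf W\Phi(\mathsf Y)]$,
it suffices to find $\mathsf Y>0$ with $\Phi(\mathsf Y)\le C_aV\,\mathsf Y$.

Let $X$ be diagonal in momentum, with $X_{\bf k}=1/[2\max(\xi_{\bf k},\zeta)]$ for a constant
$\zeta$ chosen below. Let $\mathsf Y$ act as $X$ on every particle, and write
$\bar X=V^{-1}\sum_{\bf k}X_{\bf k}$. If $e_{\bf r}$ is the unit vector at site ${\bf r}$, then
\begin{equation}
\hat O_{\bf r}\equiv\mathsf Y^{-1/2}\hat n_{\bf r}\mathsf Y^{1/2}
=\hat c^\dagger(X^{-1/2}e_{\bf r})\,\hat c(X^{1/2}e_{\bf r}).
\end{equation}
Using $\hat c(\psi)\hat c^\dagger(\psi)\le\|\psi\|^2$ and $\|X^{1/2}e_{\bf r}\|^2=\ell^3\bar X$,
we obtain
\begin{equation}
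\mathsf Y^{-1/2}\Phi(\mathsf Y)\mathsf Y^{-1/2}
=-2\hat T+g\ell^{-3}\sum_{\bf r}\hat O_{\bf r}^{}\hat O_{\bf r}^\dagger
\le\sum_{\bf k}\big(g\bar X/X_{\bf k}-2\xi_{\bf k}\big)\hat n_{\bf k}.
\end{equation}
If $g\bar X\le1$, the right side is at most $2\sum_{\bf k}\max(\zeta-\xi_{\bf k},0)\le C_aV$, as
required.

To verify that $g\bar X\le1$, note that for $\zeta$ large compared with $a^{4/3}$,
\begin{equation}
X_{\bf k}\le\frac1{2\max(\epsilon_{\bf k},\zeta)}
+2a\,\epsilon_{\bf k}^{-7/4}\,1_{\{\epsilon_{\bf k}\ge\zeta\}} .
\end{equation}
In the Brillouin zone $\epsilon_{\bf k}$ is comparable to $k^2$, and the second derivatives of
$1/\epsilon_{\bf k}$ are bounded by $Ck^{-4}$. The midpoint rule therefore gives
$V^{-1}\sum_{{\bf k}\ne0}1/(2\epsilon_{\bf k})\le1/g_c+C/L$. Replacing $\epsilon_{\bf k}$ by
$\max(\epsilon_{\bf k},\zeta)$ lowers this sum by at least $c\sqrt\zeta$, provided that
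$\zeta\ell^2\le1$. The zero mode adds $1/(2\zeta V)$. Altogether,
\begin{equation}
\bar X\le\frac1{g_c}+\frac CL-c\sqrt\zeta+Ca\,\zeta^{-1/4}.
\end{equation}
For a large enough constant $\zeta$, this is at most $1/g_c\le1/g$, which proves
Eq.~(\ref{eq:stab}).

A ground state of $\hat H-\hat N-\hat N(v)$ has nonpositive energy, since the vacuum has energy
zero. Equation~(\ref{eq:stab}) with $a\ge\|v\|+2$ thus gives Eq.~(\ref{eq:apriori}), and in
particular $\bar n\le C$.

For a lower bound on $\bar n$, the free Fermi sea as a trial state gives $\Lambda[0]\ge cV$. Fix
a small constant $\mu'>0$. Equation~(\ref{eq:stab}), applied in units where $\mu'=1$, gives
$\Lambda[\mu'-1]\le C\mu'^{5/2}V$. By Eq.~(\ref{eq:var}),
$N\ge\Lambda[0]-\Lambda[\mu'-1]\ge cV/2$ once $\mu'$ is small enough. Hence
$c\le k_F/\sqrt\mu\le C$.

\section{Bound on the local density}
\label{app:local}

Here we derive Eq.~(\ref{eq:localdensity}) from Eq.~(\ref{eq:locality}). Let $R$ be the dyadic
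length in $[\cL^2,2\cL^2)$. By a covering argument, it suffices to treat cubes of side $R$ in
arbitrary positions. Let $d(a)$ be the supremum of $\av{\hat N_Q}_f/R^3$ over such cubes, over
potentials with $|f|\le a$, and over their ground states. Put $\eta=1/\cL$.

Fix $f$ and $Q$. Let $f^{\rm per}$ be a potential of period $4R$, bounded by $a$, that agrees
with $f$ within distance $R$ of $Q$. Let $Q_1,\dots,Q_M$ be the periodic images of $Q$, where
$M=V/(4R)^3$, and set
\begin{equation}
f^{(j)}=f^{\rm per}+\eta\sum_{i<j}1_{Q_i}.
\end{equation}
The translate of $f$ that carries $Q$ to $Q_j$ agrees with $f^{(j)}$ within distance $R$ of
$Q_j$. We apply Eq.~(\ref{eq:locality}) with $f_0=f^{(j)}$ and $f_1=\eta1_{Q_j}$, taking $f_2$
to be the difference between that translate and $f^{(j)}$.

The four potentials in $I$ are bounded by $a+\eta$. We also have $\omega\le C/\cL^2\le\eta$, and
$\Sigma$ is covered by a bounded number of cubes of side $R$. With Eq.~(\ref{eq:var}), this gives
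\begin{equation}
\eta\av{\hat N_Q}_f\le\Lambda[f+\eta1_Q]-\Lambda[f]
\le\Lambda[f^{(j+1)}]-\Lambda[f^{(j)}]+C\cL^{-2}R^3d(a+2\eta)+C .
\end{equation}
We now average over $j$. The differences on the right telescope to
$(\Lambda[f^{(M+1)}]-\Lambda[f^{(1)}])/M$, which is at most $C\eta V/M\le C\eta R^3$ by
Eq.~(\ref{eq:apriori}). Dividing by $\eta R^3$ and taking the supremum, we find
\begin{equation}
d(a)\le C+\frac{C}{\cL}\,d(a+2/\cL).
\end{equation}
For large $L$ the coefficient $C/\cL$ is less than $1/e$. We iterate $\lceil3\cL\rceil$ times.
The argument of $d$ stays below $a+7$, so the constants are uniform along the iteration. At the
last step we use $d\le CV=Ce^{3\cL}$, from Eq.~(\ref{eq:apriori}). The result is $d(a)\le C$.

\end{document}
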